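\documentclass[reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage{tikz}
\usepackage{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\vx}[1]{\begin{tikzpicture}[scale=0.32,baseline=-0.6ex]
\draw[dotted] (-1,0)--(1,0) (0,-1)--(0,1); #1 \end{tikzpicture}}

\begin{document}

\title[Alternating sum formula for the $t$-PushTASEP]
{A short proof of the alternating sum formula\\
for the multispecies $t$-PushTASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}


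\begin{abstract}
Ayyer and Kuniba expressed the Markov matrix of the inhomogeneous $n$-species
$t$-PushTASEP of capacity $l$ through an alternating sum of transfer matrices.
We give a short proof that uses only the definitions.
Once the gauge factors are absorbed into the 3D $L$-operator, the alternating sum
becomes a six-vertex partition function on a torus with one occupied vertical edge
between consecutive rows.
Given these edges, each row has at most two states, and its total weight is
the factor that one species contributes to the transition rate.
The same row weights show that the process is a projection of the capacity-one process,
which reduces its stationary distribution to the known case $l=1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In a PushTASEP, a jumping particle may dislodge a weaker one, which jumps in its turn,
so that a single event can rearrange distant parts of the lattice.
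Multispecies versions with a parameter $t$ and site-dependent rates are connected with
Macdonald polynomials \cite{AMW24} and with solvable vertex models \cite{ANP23,AK25,BW22}.

Ayyer and Kuniba \cite{AK26} introduced such a process on a ring of $L$ sites,
each holding $l$ particles of species $0,1,\ldots,n$.
Their main theorem \cite[Th.~11]{AK26} states that its Markov matrix is
\begin{align}\label{main}
H_{n,l} = D_{\bf m}^{-1}\sum_{k=0}^{n+1}(-1)^{k-1}\dot T^k(0)
-\Bigl(\sum_{j=1}^L\frac1{x_j}\Bigr)\mathrm{Id}.
\end{align}
Here $x_1,\ldots,x_L$ are the inhomogeneities, $D_{\bf m}$ is the scalar \eqref{Dm},
and the dot stands for $d/dz$.
The auxiliary space of the transfer matrix $T^k(z)$ is the $k$th antisymmetric tensor
representation of $U_t(\widehat{sl}_{n+1})$.
The case $l=1$ had been obtained in \cite{AK25}.

The only proof of \eqref{main} known to us is the one in \cite[Secs.~3--5]{AK26},
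modeled on \cite{AK25}.
It starts from closed formulas for the $R$-matrix and its derivative at $z=0$,
and treats diagonal and off-diagonal elements separately.
For the latter, it classifies the transitions by reduced diagrams,
finds the least $k$ that can carry a given transition,
evaluates the sign and the power of $t$ for that $k$ and then for all larger $k$,
and finally sums over $k$ by means of elementary symmetric polynomials.

In this paper we sum over $k$ first, and these steps become unnecessary.
We write the $R$-matrix as a column of six-vertex weights in which $k$ appears only
through the combination $(-1)^{k-1}z$ (Lemma~\ref{le:S}).
In the coefficient of $z$, this sign cancels the one in \eqref{main}.
The sum over $k$ then removes the only constraint that couples the horizontal edges
in different rows.
What remains is a sum over a single row, and it has one or two terms.

The idea of reading a layer of 3D $L$-operators by rows instead of columns is the
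rank-size duality of Bazhanov and Sergeev \cite[Sec.~6]{BS06}.
We need only the underlying change in the order of summation.
That \eqref{main} might have a three-dimensional explanation was suggested,
and left as a problem, in the introduction of \cite{AK25}.
The encoding of transitions by weighted paths is due to \cite[Sec.~2.3]{AK26},
and the fully occupied rows below correspond to the supplementary lines of
\cite[Lem.~18]{AK26}.
Our contribution is the local form of the $R$-matrix, which replaces \cite[Prop.~9]{AK26},
and the resulting factorization over rows.
The proof of \eqref{main} quotes no result from these or any other papers.

The paper is arranged as follows.
Section~\ref{sec:model} recalls the process and writes its Markov matrix as a sum over paths.
Section~\ref{sec:S} recalls the $R$-matrix and the transfer matrices, and derives the local weights.
Section~\ref{sec:HT} proves \eqref{main}.
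Section~\ref{sec:st} is an application of the row weights:
it deduces the results of \cite{AK26} on the stationary state from the published case $l=1$.

\section{The $t$-PushTASEP with capacity $l$}\label{sec:model}

\subsection{Notation}

Fix $n,l,L\ge1$. We treat $t=q^2$ and $x_1,\ldots,x_L$ as indeterminates,
and $\theta(\cdot)\in\{0,1\}$ denotes the indicator of a statement.
For an array ${\bf a}=(a_0,\ldots,a_n)$, put $a_{<h}=a_0+\cdots+a_{h-1}$
and $|{\bf a}|=a_0+\cdots+a_n$. Let
\begin{align*}
\BB^k=\{{\bf a}\in\{0,1\}^{n+1}\mid |{\bf a}|=k\}\quad(0\le k\le n+1),
\qquad
\BB_l=\{\bs\in(\Z_{\ge0})^{n+1}\mid |\bs|=l\}.
\end{align*}
Sites are labeled by $1,\ldots,L$ modulo $L$.
For sites $p\ne p'$, we write $[p,p')$ for the cyclic interval $\{p,p+1,\ldots,p'-1\}$.

A configuration is an element $\vec\bs=(\bs_1,\ldots,\bs_L)$ of $(\BB_l)^L$,
where the component $\sigma_{j,h}$ of $\bs_j$ counts the particles of species $h$ at site $j$.
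Fix ${\bf m}=(m_0,\ldots,m_n)\in(\Z_{\ge1})^{n+1}$ with $|{\bf m}|=lL$.
The sector $\mathbb V({\bf m})$ has the basis $|\vec\bs\rangle$ indexed by the
configurations with $\sum_j\sigma_{j,h}=m_h$ for all $h$. Set
\begin{align}\label{Dm}
\KK_h=m_{<h}=\sum_{j=1}^L\sigma_{j,<h},
\qquad
D_{\bf m}=(1-t^l)\prod_{h=1}^n(1-t^{\KK_h}).
\end{align}

\subsection{Definition of the Markov matrix}

We follow \cite[Sec.~2.2]{AK26}.
A \emph{cascade} in $\vec\bs$ with origin $o$ consists of \emph{moving} species
$0\le h_0<\cdots<h_g\le n$ with $g\ge1$ and, for each moving species $h$,
two sites $p(h)\ne p'(h)$ with $\sigma_{p(h),h}\ge1$, subject to
\begin{align}\label{casc}
p(h_g)=o,\qquad p'(h_\alpha)=p(h_{\alpha-1})\quad(1\le\alpha\le g),\qquad p'(h_0)=o.
\end{align}
It sends one particle of each moving species $h$ from $p(h)$ to $p'(h)$.
The resulting configuration $\vec\bs'\neq\vec\bs$ determines the cascade.

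For a site $j$, let $r_1<\cdots<r_\mu$ be the species $r$ with $\sigma'_{j,r}\ne\sigma_{j,r}$.
Their number $\mu$ is even, and may be zero if $j\ne o$. Put
\begin{align}\label{Ij}
I_j=\begin{cases}
(r_1,r_2)\cup(r_3,r_4)\cup\cdots\cup(r_{\mu-1},r_\mu) & (j\ne o),\\
[0,r_1)\cup(r_2,r_3)\cup\cdots\cup(r_\mu,n] & (j=o).
\end{cases}
\end{align}
Each species $h$ is assigned the factor
\begin{align}\label{w}
w(h)=\begin{cases}
(1-t^{\sigma_{p(h),h}})\,t^{\ell_h}, \quad \ell_h=\sum_{j\in[p(h),p'(h))}\sigma_{j,<h},
& \text{if $h$ is moving},\\[1mm]
1-t^{\KK_h+\Phi_h}, \quad \Phi_h=\sum_{j=1}^L\theta(h\in I_j)\,\sigma_{j,h},
& \text{otherwise}.
\end{cases}
\end{align}
The Markov matrix $H_{n,l}=H_{n,l}(x_1,\ldots,x_L)$ acts on $\mathbb V({\bf m})$ by
\begin{align}\label{Hdef}
H_{n,l}|\vec\bs\rangle
=\sum_{\text{cascades}}\frac{\prod_{h=0}^nw(h)}{x_oD_{\bf m}}\,|\vec\bs'\rangle
+\sum_{o=1}^L\frac1{x_o}
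\Bigl(\frac{\prod_{h=0}^n(1-t^{\KK_h+\sigma_{o,h}})}{D_{\bf m}}-1\Bigr)|\vec\bs\rangle.
\end{align}
(In \cite{AK26}, the denominator $D_{\bf m}$ is distributed among the factors $w(h)$.)

\subsection{Sum over paths}

A \emph{path} is a sequence of sites $c=(c_{n+1},c_n,\ldots,c_0)$ with $c_{n+1}=c_0$.
It transforms $\vec\bs$ into the array $\vec\bs^{\,c}$ given by
\begin{align}\label{sc}
\sigma^c_{j,h}=\sigma_{j,h}-\delta_{j,c_{h+1}}+\delta_{j,c_h}.
\end{align}
Define the \emph{row weights} of $\vec\bs$ and an operator $G$ on $\mathbb V({\bf m})$ by
\begin{align}
M_h(p,p')&=\begin{cases}
(1-t^{\sigma_{p,h}})\,t^{\sum_{j\in[p,p')}\sigma_{j,<h}} & (p\ne p'),\\
1-t^{\KK_h+\sigma_{p,h}} & (p=p'),
\end{cases}
\label{M}\\
G|\vec\bs\rangle&=\sum_{c}\frac1{x_{c_0}}\prod_{h=0}^nM_h(c_{h+1},c_h)\,|\vec\bs^{\,c}\rangle.
\label{G}
\end{align}
A path for which $\vec\bs^{\,c}$ has a negative entry has weight zero, and is omitted.

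\begin{lemma}\label{le:H}
$H_{n,l}=D_{\bf m}^{-1}G-\bigl(\sum_{j=1}^L1/x_j\bigr)\mathrm{Id}$.
\end{lemma}

\begin{proof}
The constant paths give the products in the second sum of \eqref{Hdef}.
For a nonconstant path, set $o=c_0$, call $h$ moving if $c_{h+1}\ne c_h$,
and in that case put $(p(h),p'(h))=(c_{h+1},c_h)$.
By \eqref{casc}, this is a bijection onto the cascades, and $\vec\bs'=\vec\bs^{\,c}$.
Comparing \eqref{w} with \eqref{M}, we only have to show that
$\Phi_h=\sigma_{c_h,h}$ when $h$ is not moving.
By \eqref{sc},
\[
\sum_{r<h}(\sigma'_{j,r}-\sigma_{j,r})=\delta_{j,o}-\delta_{j,c_h}.
\]
The nonzero summands are $\pm1$, so their number $\nu$ satisfies
$\nu+\delta_{j,o}\equiv\delta_{j,c_h} \pmod 2$.
By \eqref{Ij}, $h\in I_j$ means that $\nu+\delta_{j,o}$ is odd.
Hence $h\in I_j$ if and only if $j=c_h$.
\end{proof}

\section{$R$-matrix $S(z)$ and transfer matrix $T^k(z)$}\label{sec:S}

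\subsection{Definitions}

We follow \cite[Secs.~3.1, 4.1]{AK26}; see \cite{BS06} and \cite[Chap.~11]{K22}
for the origin of the construction.
The 3D $L$-operator has the elements
\begin{equation}\label{L}
\begin{gathered}
\LL^{0,0,m}_{0,0,m}=\LL^{1,1,m}_{1,1,m}=1,\qquad
\LL^{1,0,m}_{1,0,m}=(-q)^m,\qquad
\LL^{0,1,m}_{0,1,m}=q(-q)^m,\\
\LL^{1,0,m+1}_{0,1,m}=1,\qquad
\LL^{0,1,m-1}_{1,0,m}=1-q^{2m}
\end{gathered}
\end{equation}
for $m\ge0$, and all others vanish.
For ${\bf i},{\bf a}\in\BB^k$ and $\bs,\bs'\in\BB_l$, set
\begin{align}
R(z)^{{\bf a},\bs'}_{{\bf i},\bs}
&=\sum_{\alpha_0,\ldots,\alpha_n\in\{0,1\}}z^{\alpha_0}
\prod_{h=0}^n\LL^{\alpha_{h+1},a_h,\sigma'_h}_{\alpha_h,i_h,\sigma_h}
\qquad(\alpha_{n+1}=\alpha_0),
\label{R}\\
S(z)^{{\bf a},\bs'}_{{\bf i},\bs}
&=(-1)^{k-1}(-q)^{k(l-1)+\eta}\,z\,
R\bigl((-1)^{l-1}q^{k-l}z^{-1}\bigr)^{{\bf a},\bs'}_{{\bf i},\bs},
\qquad
\eta=\sum_{h=0}^n(\sigma'_{<h}a_h-i_{<h}\sigma_h).
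\label{S}
\end{align}
The transfer matrices are given by
\begin{align}\label{T}
\langle\vec\bs'|T^k(z)|\vec\bs\rangle
=\sum_{{\bf a}_1,\ldots,{\bf a}_L\in\BB^k}\;\prod_{j=1}^L
S\Bigl(\frac z{x_j}\Bigr)^{{\bf a}_j,\bs'_j}_{{\bf a}_{j-1},\bs_j}
\qquad({\bf a}_0={\bf a}_L,\;\;0\le k\le n+1).
\end{align}

\subsection{Local weights}

Regard $\LL^{1-\beta',a,m'}_{1-\beta,i,m}$ as a vertex whose left, top, right and bottom
edges have the occupation numbers $i,\beta',a,\beta\in\{0,1\}$.
By \eqref{L}, it vanishes unless $a-i=\beta'-\beta=m-m'$.
This leaves six vertices, and we define $W_m(i,\beta';a,\beta)$ by the last line of the table
\begin{equation}\label{W}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccccc}
& \vx{}
& \vx{\draw[very thick] (-1,0)--(1,0);}
& \vx{\draw[very thick] (0,1)--(0,-1);}
& \vx{\draw[very thick] (-1,0)--(0,0)--(0,-1);}
& \vx{\draw[very thick] (0,1)--(0,0)--(1,0);}
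& \vx{\draw[very thick] (-1,0)--(1,0) (0,1)--(0,-1);}
\\
(i,\beta';a,\beta) & (0,0;0,0) & (1,0;1,0) & (0,1;0,1) & (1,0;0,1) & (0,1;1,0) & (1,1;1,1)
\\ \hline
\LL & (-q)^m & 1 & 1 & 1 & 1-q^{2m} & q(-q)^m
\\
W_m & 1 & 1 & 1 & 1 & 1-t^m & -t^m
\end{array}
\end{equation}
In each of the six cases one has
\begin{align}\label{LW}
\LL=(-q)^{\epsilon}\,W_m,\qquad \epsilon=m(1-a-\beta)+a\beta,
\end{align}
the values of $\epsilon$ being $m,0,0,0,0,1-m$.

\begin{lemma}\label{le:S}
With $\zeta=(-1)^{k-1}z$,
\begin{align}\label{SW}
S(z)^{{\bf a},\bs'}_{{\bf i},\bs}
=\sum_{\beta}\zeta^{\beta_0}\prod_{h=0}^n
t^{a_h\sigma_{<h}}\,W_{\sigma_h}(i_h,\beta_{h+1};a_h,\beta_h),
\end{align}
where the sum is over $\beta_0,\ldots,\beta_{n+1}\in\{0,1\}$ such that $\beta_{n+1}=\beta_0$ and
\begin{align}\label{ice}
a_h-i_h=\beta_{h+1}-\beta_h=\sigma_h-\sigma'_h\qquad(0\le h\le n).
\end{align}
\end{lemma}

\begin{proof}
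The definition \eqref{S} reads $S(z)=\zeta(-q)^{k(l-1)+\eta}R\bigl((-q)^{k-l}/\zeta\bigr)$.
Put $\alpha_h=1-\beta_h$ in \eqref{R}, and let $\epsilon_h$ be the exponent \eqref{LW}
of the $h$th factor.
The term indexed by $\beta$ vanishes unless \eqref{ice} holds,
in which case it equals $\zeta^{\beta_0}(-q)^E\prod_hW_{\sigma_h}$ with
\[
E=k(l-1)+(k-l)(1-\beta_0)+\eta+\sum_h\epsilon_h.
\]
Let $N=\sum_ha_h\sigma_{<h}$. Expanding $kl=|{\bf a}|\,|\bs|$ gives
$\sum_ha_{<h}\sigma_h=kl-N-\sum_ha_h\sigma_h$.
Summing \eqref{ice} gives
$\sigma'_{<h}-\sigma_{<h}=i_{<h}-a_{<h}=\beta_0-\beta_h$. Therefore
\begin{align*}
\eta&=N-\sum_ha_{<h}\sigma_h+\sum_h(\beta_0-\beta_h)(a_h-\sigma_h)\\
&=2N-kl+(k-l)\beta_0+\sum_h(a_h\sigma_h+\beta_h\sigma_h-a_h\beta_h).
\end{align*}
The last sum is $\sum_h(\sigma_h-\epsilon_h)=l-\sum_h\epsilon_h$.
Thus $E=2N$ and $(-q)^E=t^N$.
\end{proof}

\section{Markov matrix as an alternating sum}\label{sec:HT}

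\begin{theorem}[Ayyer--Kuniba]\label{th:main}
The equality \eqref{main} holds on every sector $\mathbb V({\bf m})$.
\end{theorem}

By Lemma~\ref{le:H}, the theorem is equivalent to
\begin{align}\label{TG}
\sum_{k=0}^{n+1}(-1)^{k-1}\dot T^k(0)=G.
\end{align}

\begin{example}
Let $n=l=2$, $L=3$ and $\vec\bs=((0,1,1),(2,0,0),(1,1,0))$, so that
$(\KK_0,\KK_1,\KK_2)=(0,3,5)$.
The path $c=(1,3,3,1)$ exchanges the particle $2$ at site $1$ with the particle $0$ at site $3$.
Its coefficient in \eqref{G} is
\[
x_1^{-1}M_2(1,3)M_1(3,3)M_0(3,1)=x_1^{-1}\cdot(1-t)t^3\cdot(1-t^4)\cdot(1-t).
\]
The two terms of $1-t^4$ give the elements of $\dot T^1(0)$ and $-\dot T^2(0)$
listed in \cite[Ex.~10]{AK26}.
The path $(1,3,1,1)$ describes a forbidden transition, and it is removed by the factor
$M_0(1,1)=1-t^0$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Insert \eqref{SW} into \eqref{T}. This gives
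\begin{align}\label{torus}
\langle\vec\bs'|T^k(z)|\vec\bs\rangle
=\sum_{a,\beta}\;\prod_{j=1}^L\Bigl(\frac{(-1)^{k-1}z}{x_j}\Bigr)^{\beta_{j,0}}
\prod_{h=0}^n\prod_{j=1}^L t^{a_{j,h}\sigma_{j,<h}}\,
W_{\sigma_{j,h}}(a_{j-1,h},\beta_{j,h+1};a_{j,h},\beta_{j,h}).
\end{align}
The variables $a_{j,h},\beta_{j,h}\in\{0,1\}$ live on the horizontal and vertical edges
of a torus with columns $j$ modulo $L$ and rows $h$ modulo $n+1$.
They are subject to $\sum_ha_{j,h}=k$ for all $j$ and to
\begin{align}\label{ice2}
a_{j,h}-a_{j-1,h}=\beta_{j,h+1}-\beta_{j,h}=\sigma_{j,h}-\sigma'_{j,h}.
\end{align}

Summing \eqref{ice2} over $j$ shows that $\sum_j\beta_{j,h}$ does not depend on $h$.
Hence the terms of \eqref{torus} linear in $z$ are those with
$\beta_{j,h}=\delta_{j,c_h}$ for a path $c$.
For these, the second equality in \eqref{ice2} says $\vec\bs'=\vec\bs^{\,c}$,
and the first product in \eqref{torus} is $(-1)^{k-1}z/x_{c_0}$,
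whose sign cancels the one in \eqref{TG}.

Summing \eqref{ice2} over $h$ shows that $\sum_ha_{j,h}$ does not depend on $j$.
Hence the sum over $k$ in \eqref{TG} simply removes the condition $\sum_ha_{j,h}=k$.
For a fixed path $c$, the sum over $a$ therefore factorizes over the rows.
In row $h$, with $(p,p')=(c_{h+1},c_h)$, the only condition is
$a_{j,h}-a_{j-1,h}=\delta_{j,p}-\delta_{j,p'}$.
By \eqref{W}, a vertex has $W=1$ unless its top edge is occupied, that is, unless $j=p$.
\begin{itemize}
\item If $p\ne p'$, the only solution is $a_{j,h}=\theta(j\in[p,p'))$.
The vertex at $p$ is $(0,1;1,0)$, so the row has weight
$(1-t^{\sigma_{p,h}})\,t^{\sum_{j\in[p,p')}\sigma_{j,<h}}$.
\item If $p=p'$, the row is empty or full.
The vertex at $p$ is $(0,1;0,1)$ or $(1,1;1,1)$, so the row has weight $1$ or
$-t^{\sigma_{p,h}}\,t^{\KK_h}$, respectively.
\end{itemize}
In both cases the sum over the row is $M_h(p,p')$. This proves \eqref{TG}.
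\end{proof}

\section{Stationary state}\label{sec:st}

\subsection{Projection from capacity one}

Consider the capacity-one process with the same ${\bf m}$ on $lL$ sites,
with the inhomogeneities
\begin{align}\label{y}
{\bf y}=(y_1,\ldots,y_{lL})=(t^{l-1}x_1,\ldots,tx_1,x_1,\;\ldots,\;t^{l-1}x_L,\ldots,tx_L,x_L).
\end{align}
We write its configurations as words $\tau\in\{0,\ldots,n\}^{lL}$, and cut the ring into
the blocks $B_j=\{(j-1)l+1,\ldots,jl\}$.
Define a linear map $\pi$ by $\pi|\tau\rangle=|\vec\bs\rangle$,
where $\sigma_{j,h}$ is the number of letters $h$ of $\tau$ in $B_j$.
The next statement is a form of symmetric fusion \cite{KRS81}
(see \cite{CP16} for its probabilistic meaning),
and the choice \eqref{y} is that of \cite[Sec.~6.4]{AK26}.

\begin{proposition}\label{pr:pi}
$\pi H_{n,1}({\bf y})=\kappa\,H_{n,l}(x_1,\ldots,x_L)\,\pi$, where
$\kappa=1+t^{-1}+\cdots+t^{1-l}$.
\end{proposition}

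\begin{proof}
Fix $\tau$, let $|\vec\bs\rangle=\pi|\tau\rangle$, and mark the capacity-one objects with a tilde.
For $P\in B_p$ and $0\le h\le n+1$, set
$v_h(P)=t^{\#\{Q\in B_p\,\mid\,Q<P,\;\tau_Q<h\}}$.
Then $v_0=1$ and $1/y_P=t^{1-l}v_{n+1}(P)/x_p$. We claim that
\begin{align}\label{int}
\sum_{P\in B_p}v_{h+1}(P)\,\widetilde M_h(P,P')=M_h(p,p')\,v_h(P')
\qquad(P'\in B_{p'},\;0\le h\le n).
\end{align}
A term with $P\ne P'$ vanishes unless $\tau_P=h$.
If $P\ne P'$ carries the $r$th letter $h$ of $B_p$, then $v_{h+1}(P)=t^{r-1}v_h(P)$.
Counting the letters smaller than $h$ from the start of $B_p$ to $P$, and on to $P'$,
we find that the term equals $(t^{r-1}-t^r)\,t^e\,v_h(P')$, where
\[
e=\begin{cases}
\sum_{j\in[p,p')}\sigma_{j,<h} & (p\ne p'),\\
\theta(P>P')\,\KK_h & (p=p').
\end{cases}
\]
For $p\ne p'$, the sum over $1\le r\le\sigma_{p,h}$ gives \eqref{int}.
For $p=p'$, let $b$ be the number of letters $h$ in $B_p$ before $P'$,
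and let $b'=b+\theta(\tau_{P'}=h)$.
The terms with $P<P'$, $P=P'$ and $P>P'$ contribute $v_h(P')$ times
\[
(1-t^b)+(t^b-t^{\KK_h+b'})+(t^{b'}-t^{\sigma_{p,h}})\,t^{\KK_h}=1-t^{\KK_h+\sigma_{p,h}},
\]
which completes the proof of \eqref{int}.

Now fix a path $c$, and consider the paths $C$ on the large ring with $C_h\in B_{c_h}$ for all $h$.
Those of nonzero weight satisfy $\pi|\tau^C\rangle=|\vec\bs^{\,c}\rangle$.
We sum their weights $y_{C_{n+1}}^{-1}\prod_h\widetilde M_h(C_{h+1},C_h)$
over $C_{n+1},\ldots,C_1$ in this order.
Since $\widetilde M_0(P,P')$ does not depend on $P'$, the argument $C_0$ may be replaced by
a fixed site of $B_{c_0}$.
Then \eqref{int} for $h=n,\ldots,0$ gives $t^{1-l}x_{c_0}^{-1}\prod_hM_h(c_{h+1},c_h)$.
Thus $\pi\widetilde G=t^{1-l}G\pi$.
The assertion follows from Lemma~\ref{le:H}, because
$t^{1-l}/\widetilde D_{\bf m}=\kappa/D_{\bf m}$ and $\sum_P1/y_P=\kappa\sum_j1/x_j$.
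\end{proof}

\subsection{Stationary weights and their sum}

Proposition~\ref{pr:pi} has the following immediate consequence.

\begin{corollary}\label{cor:st}
If $H_{n,1}({\bf y})$ annihilates $\sum_\tau\mathbb P_1(\tau)|\tau\rangle$, then
$H_{n,l}(x_1,\ldots,x_L)$ annihilates $\sum_{\vec\bs}\mathbb P_l(\vec\bs)|\vec\bs\rangle$, where
\[
\mathbb P_l(\vec\bs)=\sum_{\tau:\;\pi|\tau\rangle=|\vec\bs\rangle}\mathbb P_1(\tau).
\]
Moreover, $\sum_{\vec\bs}\mathbb P_l(\vec\bs)=\sum_\tau\mathbb P_1(\tau)$.
\end{corollary}

For $l=1$, a site changed by a cascade holds only a moving particle, so $\Phi_h=0$ in \eqref{w}.
The rate then vanishes unless $h_0=0$, and \eqref{Hdef} is the Markov matrix
of \cite{AMW24,AK25}.
For $0<t<1$ and positive inhomogeneities, two formulas for its stationary state are known.

First, by \cite{AMW24}, one may take for $\mathbb P_1(\tau)$ the ASEP polynomial
$F_\tau({\bf y};1,t)$.
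The sum of these weights is the Macdonald polynomial $P_\lambda({\bf y};1,t)$,
where $\lambda$ has $m_h$ parts equal to $h$.
By Corollary~\ref{cor:st}, the partition function for capacity $l$ is the one for
capacity one evaluated at \eqref{y}.
This is the plethystic reduction of \cite[Sec.~7.2]{AK26}; see also \cite{GW20}.

Second, by \cite[Sec.~6]{AK25}, one may take
$\mathbb P_1(\tau)=\mathrm{Tr}\bigl(A_{\tau_1}(y_1)\cdots A_{\tau_{lL}}(y_{lL})\bigr)$,
where $A_0(z),\ldots,A_n(z)$ are the corner transfer matrices of \cite{KOS24}
in the convention of \cite{AK25}.
Corollary~\ref{cor:st} turns this into
\[
\mathbb P_l(\vec\bs)=\mathrm{Tr}\bigl(A_{\bs_1}(x_1)\cdots A_{\bs_L}(x_L)\bigr),
\qquad
A_{\bs}(x)=\sum A_{\tau_1}(t^{l-1}x)\cdots A_{\tau_{l-1}}(tx)A_{\tau_l}(x),
\]
where the sum is over the words $(\tau_1,\ldots,\tau_l)$ containing each letter $h$
exactly $\sigma_h$ times.
This is the matrix product formula of \cite[Sec.~7.1]{AK26}.
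The derivation there uses a fused Zamolodchikov--Faddeev algebra and assumes an
eigenvalue equation for $T^k(z)$ with $2\le k\le n$.
The passage from $l=1$ to general $l$ given here needs neither.

\end{document}
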